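\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\MTT}{\textsf{MTT}}
\newcommand{\CTT}{\textsf{CTT}}
\newcommand{\CMTT}{Cubical \textsf{MTT}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\PSh}{\mathbf{PSh}}
\newcommand{\coop}{^{\mathrm{coop}}}
\newcommand{\lock}[1]{.\{#1\}}
\newcommand{\Mod}[2]{\langle #1 \mid #2 \rangle}
\newcommand{\md}{\mathsf{mod}}
\newcommand{\key}{\mathsf{key}}
\newcommand{\comp}{\mathsf{comp}}
\newcommand{\back}{\mathsf{back}}
\newcommand{\Path}{\mathsf{Path}}
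\newcommand{\Ty}{\mathrm{Ty}}
\newcommand{\Tm}{\mathrm{Tm}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\yo}{\mathbf{y}}

\title{Modelling cubical multimodal type theory by reindexing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aagaard, Kristensen, Gratzer and Birkedal proved that every cubical MTT cosmos induces a model of
cubical multimodal type theory (Cubical MTT). We give a simpler proof. We interpret a context by the
collection of all its locked versions, so that a lock merely reindexes this collection. Locks then
commute with interval extension and face restriction on the nose. The exchange substitutions, whose
construction occupies most of the original proof, become identities.

We also obtain both classes of presheaf models from a single uniqueness argument, with no calculation
of Kan extensions, and we derive modal extensionality from one contraction.
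\end{abstract}

\maketitle

\section{Introduction}

Cubical type theory (\CTT)~\cite{CCHM} extends contexts by dimension variables and by faces.
Multimodal type theory (\MTT)~\cite{GKNB} acts on contexts by locks, one for each modality. A theory
with both features must say how they interact, since the Kan operation of a modal type has to carry an
open box underneath a lock. \CMTT~\cite{AKGB} does so with \emph{exchange} rules, which move
dimensions and faces past locks.

\subsection*{Cubical \MTT{} cosmoi}

The central semantic theorem of~\cite{AKGB} produces a model of \CMTT{} from a \emph{cubical \MTT{}
cosmos}: a diagram of topoi, each modelling \CTT, joined by geometric morphisms that respect the
cubical structure. The proof in~\cite[\S4.2]{AKGB} strictifies the diagram and obtains a model of
extensional \MTT{} on the result. It then carries the comparison maps for intervals and faces across
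the strictification. From these it builds exchange for the interval, checks its equations and inverts
the exchange substitution, and then does the same for faces. Composition in modal types is finally
defined through the two inverses.

\subsection*{Towards strict exchange}

That proof uses only the existence of a strictification. Our observation is that one particular
strictification, the one given by the bicategorical Yoneda lemma, already contains the exchange
structure. A context there is a collection $(\Gamma_\nu)$ indexed by the modalities $\nu$ into its
mode, and locking is
\[
  (\Gamma\lock\mu)_\nu = \Gamma_{\mu\nu}.
\]
Reindexing commutes with everything that is defined componentwise. The interval, products and face
restrictions are all defined componentwise, so
\[
  (\Gamma\times\I)\lock\mu = \Gamma\lock\mu\times\I
  \qquad\text{and}\qquad
  (\Gamma[\phi])\lock\mu = (\Gamma\lock\mu)[\phi^\mu].
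\]
No inverses have to be constructed, and a composition problem in a modal type \emph{is} a composition
problem under the lock.

\subsection*{Contributions}

Our main contribution is this proof of the cosmos theorem (Theorem~\ref{thm:main}). Its conclusion is
slightly stronger than the original, and it uses fewer of the hypotheses. We import two results, both
stated below: the Yoneda lemma, and the model of \CTT{} in a single topos, which~\cite{AKGB} also
imports. Neither mentions modalities, and we use no result proved in~\cite{AKGB}.

Section~\ref{sec:cmtt} recalls \CMTT{} and gives a short proof of modal extensionality, which is
independent of the rest. Section~\ref{sec:sem} proves the cosmos theorem and deduces the presheaf
models.

\section{\CMTT}\label{sec:cmtt}

Fix a mode theory $\M$, a small strict 2-category. We write $\mu\nu$ for $\mu\circ\nu$.

\subsection{Rules and models}

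\CMTT{} is a generalized algebraic theory, so its rules and its models can be described together. We
follow~\cite[Appendices A and B]{AKGB}, where models are presented as natural models~\cite{Awodey}.
A model consists of the following.

\begin{enumerate}
\item[(M1)] \emph{Modal context structure.} A strict 2-functor $\M\coop\to\Cat$ whose values have
  terminal objects. A modality $\mu:n\to m$ sends a context $\Gamma$ at mode $m$ to a context
  $\Gamma\lock\mu$ at mode $n$. A 2-cell $\theta:\nu\Rightarrow\mu$ gives
  $\key^\theta_\Gamma:\Gamma\lock\mu\to\Gamma\lock\nu$.

\item[(M2)] \emph{Mode-local structure.} A model of \CTT{} at each mode. It has presheaves of types,
  terms and faces, a De Morgan algebra $\I$, products $\Gamma\times\I$, restrictions $\Gamma[\phi]$,
  systems, composition and the usual connectives.

\item[(M3)] \emph{Modal types.} For each type $A$ over $\Gamma\lock\mu$, a context
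  $\Gamma.(\mu\mid A)$ representing the pairs of a substitution $\delta:\Delta\to\Gamma$ and a term of
  $A[\delta\lock\mu]$. Further, modal types $\Mod\mu A$ with constructor $\md_\mu$ and modal
  induction, and dependent products over $(\mu\mid A)$.

\item[(M4)] \emph{Cubical exchange.} Operations $x\mapsto x^\mu$ taking dimension terms and faces over
  $\Gamma$ to dimension terms and faces over $\Gamma\lock\mu$. They preserve the De Morgan operations,
  the bounded lattice operations and $(-=0)$, and they satisfy
  \begin{equation}\label{eq:exc}
    x^1=x,\qquad x^{\mu\nu}=(x^\mu)^\nu,\qquad (x[\delta])^\mu=x^\mu[\delta\lock\mu],\qquad
    x^\nu[\key^\theta]=x^\mu .
  \end{equation}
  The induced \emph{exchange substitutions} $(\Gamma\times\I)\lock\mu\to\Gamma\lock\mu\times\I$ and
  $(\Gamma[\phi])\lock\mu\to(\Gamma\lock\mu)[\phi^\mu]$ must be invertible.

\item[(M5)] \emph{Modal composition.} With exchange substitutions and their inverses suppressed,
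  \begin{align}
    \comp^i_{\Mod\mu A}\,[\phi\mapsto\md_\mu u]\,(\md_\mu u_0)
      &=\md_\mu\bigl(\comp^i_A\,[\phi^\mu\mapsto u]\,u_0\bigr),\label{eq:mod}\\
    \bigl(\comp^i_{(\mu\mid A)\to B}\,[\phi\mapsto f]\,f_0\bigr)(a)
      &=\comp^i_{B(v)}\,[\phi\mapsto f(v)]\,f_0(v[0/i]).\label{eq:pi}
  \end{align}
  In~\eqref{eq:pi}, $v=\back_A(a)$ is the line ending at $a:A[1/i]$, computed under the lock by
  \[
    \back_A(a)=\comp^j_{A[i\vee(1-j)/i]}\,[(i=1)\mapsto a]\,a .
  \]
  For $\mu=1$, equation~\eqref{eq:pi} is the rule of \CTT{} for dependent products.
\end{enumerate}

\subsection{Modal extensionality}

The following is the theorem of~\cite[\S3.3]{AKGB}. The proof there constructs an inverse and checks
both composites. It suffices to contract one type.

\begin{thm}\label{thm:ext}
Let $A$ be a type over $\Gamma\lock\mu$ classified by the universe, and let $a,b:A$. The map
\[
  \Mod\mu{\Path_A(a,b)}\to\Path_{\Mod\mu A}(\md_\mu a,\md_\mu b),\qquad
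  \md_\mu p\mapsto\lambda i.\,\md_\mu(p\,i^\mu),
\]
is an equivalence.
\end{thm}

\begin{proof}
By modal induction into the universe, define a family $P$ over $\Mod\mu A$ with
$P(\md_\mu y)=\Mod\mu{\Path_A(a,y)}$. Two modal inductions extend the displayed formula to maps
$e_x:P(x)\to\Path(\md_\mu a,x)$ for all $x:\Mod\mu A$.

The type $\sum_x P(x)$ contracts onto $(\md_\mu a,\md_\mu(\lambda j.a))$. Indeed, by two modal
inductions it is enough to give a path from this point to $(\md_\mu y,\md_\mu p)$, and we take
\[
  \lambda i.\,\bigl(\md_\mu(p\,i^\mu),\ \md_\mu(\lambda j.\,p\,(i^\mu\wedge j))\bigr).
\]
Its endpoints are correct because $0^\mu=0$ and $1^\mu=1$. The singleton
$\sum_x\Path(\md_\mu a,x)$ is also contractible, so $e$ is an equivalence on total spaces. A fibrewise
map with this property is an equivalence on each fibre~\cite[Theorem 4.7.7]{HoTT}. Take
$x=\md_\mu b$.
\end{proof}

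\section{Semantics of \CMTT}\label{sec:sem}

\subsection{Cubical \MTT{} cosmoi}

A \emph{LOPS topos} is an elementary topos with a hierarchy of universes, a tiny De Morgan algebra
$\I$ and a cofibration classifier $\Phi\rightarrowtail\Omega$, satisfying the axioms of~\cite{OP}. A
\emph{face} of an object is a subobject classified by a map to $\Phi$. A \emph{family} is given by a
map into a universe, so families are reindexed strictly.

A \emph{composition problem} for a family $A$ over $\Gamma$ is a tuple $(\delta,\phi,u,u_0)$. Here
$\delta:\Delta\times\I\to\Gamma$ is a map, $\phi$ is a face of $\Delta$, and $u$ and $u_0$ are sections
of $A[\delta]$ over $\Delta[\phi]\times\I$ and $\Delta\times\{0\}$ that agree where both are defined.
A \emph{solution} is a section over $\Delta\times\{1\}$ that agrees with $u$ where both are defined. A
\emph{composition structure} is a choice of solutions that is natural in $\Delta$.

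\begin{thm}[\cite{OP,LOPS}]\label{thm:lops}
A LOPS topos carries a model of \CTT{} whose contexts are its objects, whose dimension terms are maps
to $\I$, and whose faces are as above. A type is a family with a composition structure, and a term is a
section. The types of each level are classified by a universe.
\end{thm}

This model uses $\Gamma\times\I$ and $\Gamma[\phi]$ only through their universal properties, so we are
free to choose these objects.

\begin{defi}[\cite{AKGB}]\label{def:cosmos}
A \emph{cubical \MTT{} cosmos} is a pseudofunctor $\M\to\Cat$ sending each mode $m$ to a LOPS topos
$\E_m$, and each $\mu:n\to m$ to a functor with a left exact left adjoint $L_\mu:\E_m\to\E_n$. By
taking mates, the left adjoints form a pseudofunctor $L:\M\coop\to\Cat$. The cosmos is equipped with:
\begin{enumerate}
\item[(C1)] a \emph{dependent right adjoint} to each $L_\mu$: for each family $A$ over $L_\mu X$, a
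  family $R_\mu A$ over $X$ and a bijection $\md_\mu$ from sections of $A$ to sections of $R_\mu A$,
  both stable under reindexing in $X$;
\item[(C2)] isomorphisms of De Morgan algebras $\alpha_\mu:L_\mu\I_m\cong\I_n$, pseudonatural in $\mu$;
\item[(C3)] maps $\beta_\mu:L_\mu\Phi_m\to\Phi_n$, pseudonatural in $\mu$, such that
  $\beta_\mu\circ L_\mu\chi$ classifies $L_\mu\phi$ whenever $\chi$ classifies $\phi$.
\end{enumerate}
For $\theta:\nu\Rightarrow\mu$, pseudonaturality includes the equations
$\alpha_\nu\circ L_\theta=\alpha_\mu$ and $\beta_\nu\circ L_\theta=\beta_\mu$.
\end{defi}

\begin{rem}\label{rem:conv}
The definition in~\cite{AKGB} also asks that $\beta_\mu$ commute with $(-=0)$ and with quantification
over $\I$. We will not need either condition. Universe levels are left implicit there, and we read the
definition as its original proof does: the families in (C1) are those from which
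Theorem~\ref{thm:lops} builds its types. When the type theory has a universe closed under modal types,
(C1) is understood to preserve the corresponding level.
\end{rem}

\begin{thm}\label{thm:main}
Every cubical \MTT{} cosmos induces a model of \CMTT{} whose modal context structure is
pseudonaturally equivalent to $L$, and whose exchange substitutions are identities. If $L$ is a strict
2-functor, there is also a model whose modal context structure is equal to $L$.
\end{thm}

We first construct the contexts, then exchange, then composition.

\subsection{Contexts}

Let $\C_m$ be the category of pseudonatural transformations $\M\coop(m,-)\to L$ and modifications.
Explicitly, an object $\Gamma$ consists of
\begin{itemize}
\item an object $\Gamma_\nu$ of $\E_n$ for each $\nu:n\to m$;
\item a map $\Gamma_\theta:\Gamma_\nu\to\Gamma_{\nu'}$ for each $\theta:\nu'\Rightarrow\nu$,
  functorially;
\item isomorphisms $L_\rho\Gamma_\nu\cong\Gamma_{\nu\rho}$, natural in $\nu$ and $\rho$ and compatible
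  with the unit and composition isomorphisms of $L$.
\end{itemize}
A morphism is a collection of maps $\Delta_\nu\to\Gamma_\nu$ commuting with this structure. Define
\[
  (\Gamma\lock\mu)_\nu=\Gamma_{\mu\nu},\qquad (\key^\theta_\Gamma)_\nu=\Gamma_{\theta\nu},
\]
and reindex structure maps and morphisms in the same way. Since $\M$ is strict, $\C$ is a strict
2-functor. The bicategorical Yoneda lemma~\cite{Street},~\cite[Chapter 8]{JY} states that evaluation
$\Gamma\mapsto\Gamma_1$ is a pseudonatural equivalence $\C\to L$.

We regard $\C_m$ as a LOPS topos through this equivalence. Thus a family over $\Gamma$ is a family
over $\Gamma_1$, and a subobject $\phi$ of $\Gamma$ is a face when $\phi_1$ is. Since
$(\Gamma\lock\mu)_1\cong L_\mu\Gamma_1$ naturally in $\Gamma$, (C1) gives a dependent right adjoint to
each lock. We denote it by $R_\mu$ again, except that we take $R_1$ and $\md_1$ to be identities.

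As the interval of $\C_m$ we take the object $\I$ with
\[
  \I_\nu=\I_n\quad(\nu:n\to m),\qquad \I_\theta=\id,
\]
and with the $\alpha_\rho$ as structure isomorphisms. The axioms for an object of $\C_m$ are exactly
the pseudonaturality of $\alpha$. The De Morgan operations are defined componentwise, and are morphisms
because each $\alpha_\rho$ is a homomorphism. The component $\I_1$ is $\I_m$, as required.

\subsection{Cubical exchange}

Choose in each $\E_n$ a terminal object, binary products, and a monomorphism representing each
subobject.

\begin{lem}\label{lem:strict}
In $\C_m$, finite limits, finite joins of subobjects and representatives of subobjects can be formed
componentwise. With these choices, every lock preserves on the nose the terminal object, binary
products, the representatives $\Gamma[\phi]\rightarrowtail\Gamma$, and the De Morgan algebra $\I$. It
also preserves equalizers, inverse images, and finite meets and joins of subobjects.
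\end{lem}

\begin{proof}
Each $L_\rho$ preserves finite limits and colimits. Hence so does evaluation at $\nu$, which is
isomorphic to $\Gamma\mapsto L_\nu\Gamma_1$. So each of these constructions in $\C_m$ is, in every
component, canonically isomorphic to the corresponding construction in $\E_n$. Replace each component
by the chosen one and transport the structure maps. The data of the result at given indices then depend
only on the data of the arguments at those indices, so the construction commutes with reindexing. The
data of $\I$ at $\nu:n\to m$ depend only on $n$, so reindexing takes the interval to the interval.
\end{proof}

\begin{lem}\label{lem:exc}
Applying the lock, $r^\mu=r\lock\mu$ and $\phi^\mu=\phi\lock\mu$, satisfies \textup{(M4)}. Both
exchange substitutions are identities.
\end{lem}

\begin{proof}
The map $r\lock\mu$ has codomain $\I\lock\mu=\I$. The subobject $\phi\lock\mu$ has component
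$\phi_\mu\cong L_\mu\phi_1$ at $1$, so it is a face by (C3). By Lemma~\ref{lem:strict} both operations
preserve the algebraic structure, including the equalizer $(r=0)$, and they commute with substitution.
The first two equations of~\eqref{eq:exc} hold because $\C$ is a strict 2-functor.

For the last equation, let $\theta:\nu\Rightarrow\mu$. Keys are natural and $\key^\theta_\I=\id$, so
$r^\nu\circ\key^\theta_\Gamma=r^\mu$. Faces may be compared at the component $1$, where the key is
$L_\theta$. If $\chi$ classifies $\phi_1$, then
\[
  \beta_\nu\circ L_\nu\chi\circ L_\theta=\beta_\nu\circ L_\theta\circ L_\mu\chi
  =\beta_\mu\circ L_\mu\chi ,
\]
which says that $\phi^\nu[\key^\theta]=\phi^\mu$.

The exchange substitutions are the comparison maps for the product $\Gamma\times\I$ and the subobject
$\Gamma[\phi]$. These are preserved on the nose, so the comparison maps are identities.
\end{proof}

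\subsection{Composition in modal types}

\begin{lem}\label{lem:comp}
Let $A$ be a family over $\Gamma\lock\mu$ with a composition structure $c$. The formula
\begin{equation}\label{eq:def}
  c^\mu(\delta,\phi,\md_\mu u,\md_\mu u_0)=\md_\mu\,c(\delta\lock\mu,\phi^\mu,u,u_0)
\end{equation}
defines a composition structure on $R_\mu A$, stably under substitution in $\Gamma$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:strict}, the lock sends $\Delta[\phi]\times\I$, the two ends of $\Delta\times\I$ and
their inclusions to the corresponding data for $\Delta\lock\mu$ and $\phi^\mu$. The map $\md_\mu$ is a
bijection that commutes with reindexing. It therefore identifies the problems for $R_\mu A$ over
$(\delta,\phi)$ with the problems for $A$ over $(\delta\lock\mu,\phi^\mu)$, and it identifies their
solutions. This identification is natural in $\Delta$, so $c^\mu$ is natural because $c$ is.
Substituting $\gamma$ into a composition structure replaces $\delta$ by $\gamma\circ\delta$, so
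stability follows from $(\gamma\circ\delta)\lock\mu=\gamma\lock\mu\circ\delta\lock\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The 2-functor $\C$ gives (M1), Theorem~\ref{thm:lops} gives (M2), and Lemma~\ref{lem:exc} gives (M4).

\emph{Modal types.} For a type $(A,c)$ let $\Mod\mu A=(R_\mu A,c^\mu)$, and put
\[
  \Gamma.(\mu\mid A)=\Gamma.\Mod\mu A,\qquad
  (\mu\mid A)\to B=\Pi(\Mod\mu A,B),\qquad f(a)=\mathsf{app}(f,\md_\mu a).
\]
Since $\md_\mu$ is a natural bijection, this context has the required universal property, and this
product inherits its $\beta$ and $\eta$ laws from $\Pi$.

For modal induction, let $A$ be a type over $\Gamma\lock\mu\lock\nu=\Gamma\lock{\mu\nu}$. The
substitution
\[
  e:\Gamma.(\mu\nu\mid A)\to\Gamma.(\mu\mid\Mod\nu A),\qquad(\delta,a)\mapsto(\delta,\md_\nu a),
\]
is bijective on maps out of every $\Delta$, hence invertible. Given a motive $B$, a term $b$ of $B[e]$
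and a term $t$ of $\Mod\nu A$ over $\Gamma\lock\mu$, interpret the eliminator by
$b[e^{-1}\circ(\id,t)]$. This has type $B[(\id,t)]$, and it equals $b[(\id,a)]$ when $t=\md_\nu a$. It
is stable under substitution because $e$ is natural in $\Gamma$.

Finally, $\Mod\mu A$ has the level of $R_\mu A$. So whenever $R_\mu$ preserves a level, the universe of
Theorem~\ref{thm:lops} at that level has codes for modal types. This gives (M3).

\emph{Modal composition.} Equation~\eqref{eq:mod} is~\eqref{eq:def} with $\delta=\id$. Now
apply~\eqref{eq:def} with $\delta(\gamma,i,j)=(\gamma,i\vee(1-j))$ and $\phi=(i=1)$. The lock preserves
both, so
\[
  \back_{\Mod\mu A}(\md_\mu a)=\md_\mu(\back_A(a)).
\]
Hence~\eqref{eq:pi} is the mode-local composition rule for $\Pi(\Mod\mu A,B)$, applied to $\md_\mu a$.
This gives (M5) and proves the first claim.

\emph{The strict case.} If $L$ is strict, define $\iota_m:\E_m\to\C_m$ by $(\iota_mX)_\nu=L_\nu X$ and
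$(\iota_mX)_\theta=L_\theta$, with identities as structure isomorphisms. Then $\iota$ commutes strictly
with locks and keys. Each $\iota_m$ is a section of evaluation, hence an equivalence. Restriction along
$\iota_m$ is therefore an equivalence of presheaf categories that preserves representables and commutes
with the action of locks and keys. A natural model consists of presheaves and maps between them, subject
to equations and to representability and invertibility conditions, and such an equivalence preserves
all of these. So the model on $\C$ restricts to a model on $L$, with $\Ty(X)=\Ty(\iota_mX)$ and likewise
for terms, dimension terms and faces.
\end{proof}

\subsection{Cubical presheaves}

Let $\square$ be the De Morgan cube category, and let $\I$ and $\F$ be the interval and face lattice
of~\cite{CCHM}. For a small category $\mathcal D$, regard them as presheaves on
$\mathcal D\times\square$ that are constant in $\mathcal D$. Like~\cite{AKGB}, we use the known fact
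that this makes $\PSh(\mathcal D\times\square)$ a LOPS topos~\cite[\S2.2]{CRS}. Small means belonging
to the least universe. The next theorem is that of~\cite[\S4.3]{AKGB}.

\begin{thm}\label{thm:psh}
Let $f:\M\to\Cat$ be a strict 2-functor valued in small categories. Write $f^*(\mu)$, $f_!(\mu)$ and
$f_*(\mu)$ for precomposition with, and left and right Kan extension along, $f(\mu)\times\id_\square$.
\begin{enumerate}
\item The adjunctions $f^*(\mu)\dashv f_*(\mu)$ induce a model of \CMTT{} over $\M$ with modal context
  structure equal to $f^*$.
\item If every $f_!(\mu)$ is left exact, the adjunctions $f_!(\mu)\dashv f^*(\mu)$ induce a model over
  $\M\coop$ with modal context structure pseudonaturally equivalent to $f_!$.
\end{enumerate}
\end{thm}

\begin{proof}
We treat both cases at once. Let $L_\mu:\E_m\to\E_n$ be the left adjoint, with modes and modalities
taken from $\M$ or $\M\coop$ as appropriate. It is left exact, and $L$ is strict in the first case. By
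Theorem~\ref{thm:main} it suffices to supply (C1)--(C3).

Write $\E_m=[\square^{\mathrm{op}},\PSh(f(m))]$. Precomposition acts levelwise in $\square$, and hence so
does its left adjoint. So $L_\mu=K_\mu\circ-$ for a pseudofunctor $K$ whose values preserve colimits and
the terminal object. Let $D_m:\Set\to\PSh(f(m))$ form constant presheaves.

Suppose two functors $G,H$ from $\Set$ to the same category preserve coproducts and the terminal object.
Then \emph{there is exactly one natural transformation $G\to H$}. Indeed, $GS$ is the coproduct of the
maps $Gs:G1\to GS$ for $s\in S$, and naturality amounts to sending each $Gs$ to $Hs$. By uniqueness,
this transformation is invertible. We thus obtain isomorphisms $K_\mu D_m\cong D_n$. They are
pseudonatural, because each coherence condition equates two transformations of this kind.

For a cubical set $X$ put $X_m=D_m\circ X$. Whiskering gives isomorphisms $L_\mu X_m\cong X_n$, natural
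in $X$ and pseudonatural in $\mu$. Take $X=\I$ for $\alpha_\mu$ and $X=\F$ for $\beta_\mu$. Naturality
with respect to the product projections and the De Morgan operations gives (C2). Naturality with respect
to $\top:1\to\F$ shows that the isomorphism $\beta_\mu$ carries $L_\mu\top$ to $\top$. Since $L_\mu$
preserves pullbacks, this gives (C3).

For (C1) we use the standard formula~\cite{DRA,GKNB}. For $x:\yo b\to X$, let $(R_\mu A)(b,x)$ be the
set of sections of $A[L_\mu x]$ over $L_\mu\yo b$. This is stable under reindexing. It preserves levels,
because $L_\mu\yo b$ is a presheaf of small sets. A section of $R_\mu A$ is a compatible collection of
such sections, that is, a section of $A$ over $\operatorname{colim}_x L_\mu\yo b\cong L_\mu X$.
\end{proof}

The two conditions of Remark~\ref{rem:conv} also hold here. They follow from naturality with respect to
$(-=0):\I\to\F$ and $\forall:\F^\I\to\F$, since exponentiation by $\I$ shifts the cube coordinate and so
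commutes with $X\mapsto X_m$.

\begin{rem}
The equation $\beta_\nu\circ L_\theta=\beta_\mu$ cannot be dropped. Take presheaves on
$\omega\times\square$ with $\Phi=\Omega$, the lock $(L_\ell X)(k)=X(k+1)$, and the key
$L_\ell X\to X$ given by restriction. The subobject $\phi$ of $1$ that is inhabited only at stage $0$
has $\phi^\ell=\bot$ but $\phi[\key]=\phi$, violating~\eqref{eq:exc}. So the variant with
$\Phi=\Omega$ suggested at the end of~\cite[\S4.3]{AKGB} needs an additional hypothesis on 2-cells.
\end{rem}

\section{Related work}

The type theory, the notion of cosmos, and Theorems~\ref{thm:ext}, \ref{thm:main} and~\ref{thm:psh} are
due to Aagaard, Kristensen, Gratzer and Birkedal~\cite{AKGB}, apart from the clause about identity
exchange substitutions.

\subsection*{Strictification}
The 2-functor $\C$ is classical~\cite{Street}. It is a relative of Hofmann's splitting of a locally
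cartesian closed category~\cite{Hofmann}. The closest use of such a construction in modal type theory
is Shulman's co-dextrification~\cite{MATT}, in which a context likewise records its own locked versions.
Shulman uses an oplax limit in order to supply locks where no left adjoints exist. Our contribution is
to use the pseudo version to make the cubical exchange rules hold strictly.

\subsection*{Dependent right adjoints}
Dependent right adjoints were introduced in~\cite{DRA}. Our verification of (M3) follows the idea
of~\cite[Theorem 7.1]{GKNB}, applied directly to types with composition. Defining composition in a
dependent right adjoint by transposition is due to Kristensen, M{\o}gelberg and Vezzosi~\cite{KMV}, and
it is also the last step in~\cite{AKGB}. Lemma~\ref{lem:comp} is that construction in a setting where
the comparison isomorphisms have disappeared.

\subsection*{Presheaves and extensionality}
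The uniqueness argument in Theorem~\ref{thm:psh} is the usual proof that $\Set$ is the terminal
Grothendieck topos~\cite{MM}. It replaces the comma category lemmas, the colimit calculation and the
coherence check of~\cite[\S4.3]{AKGB}. Theorem~\ref{thm:ext} is proved by the fundamental theorem of
identity types~\cite{Rijke}, a form of the encode--decode method. Shulman applied that method to the
modality $\flat$ in~\cite{Cohesion}.

\section{Conclusions}

When a context records all of its locked versions, cubical exchange is the action of the lock itself,
and the passage from cosmoi to models is short. The same construction shows that every cosmos models the
extension of \CMTT{} in which locks commute definitionally with interval extension and face restriction.
We have not studied the syntactic metatheory of that extension.

\end{document}
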